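# A Short Proof of Long-term Fairness in Dynamic Resource Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the regret guarantee of the online horizon-fair (OHF) policy of Si Salem, Iosifidis, and Neglia. Its original proof computes the convex conjugate of the $\alpha$-fairness function, recovers the objective through the minimax theorem, and analyzes a saddle-point problem. We derive the guarantee, for the same policy and in the same gradient-dependent form, from one scalar inequality and a telescoping sum. The proof uses no duality and handles both classes of adversaries with one estimate. We also show that the published statement needs a range condition, which its proof uses implicitly, and two corrected constants. Finally, we prove that the range condition eventually holds by itself when the policy is given a wide enough range, even if utilities can be zero or negative.

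## 1 Introduction

Communication and computing systems share their resources among agents whose needs change over time. An agent can usually tolerate a poor timeslot if it is compensated later, so it is natural to ask for fairness of the *time-averaged* utilities. This objective is called horizon-fairness. It is not a sum over timeslots, and the standard guarantees of online convex optimization (OCO) do not apply to it directly.

Si Salem et al. [1] study horizon-fairness when an adversary reveals concave utilities after each allocation. They show that no policy has vanishing regret against an unrestricted adversary, and they introduce two measures of its severity, $\mathbb V_{\mathcal T}$ and $\mathbb W_{\mathcal T}$. Their main result [1, Theorem 2] bounds the fairness regret of the OHF policy over $T$ timeslots by
$$
\mathcal O\left(\frac1{\sqrt T}+\frac{\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}}{T}\right).
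$$

### 1.1 Contributions

We give a short, self-contained proof of this guarantee (Theorem 1). The idea is to read each dual variable of OHF as the slope of the fairness function at a *target utility*. In every timeslot, one tangent compares the benchmark with the current target, and a second tangent compares that target with the policy's final average utility. The second comparison leaves a quadratic slack, which is exactly what makes the dual updates telescope. The complete argument is in Appendices A and B.

The published statement cannot be proved word for word. We make three corrections and show by example that each is needed (Section 4.3).

1. The range given to the policy must contain the *policy's* average utilities. The statement in [1] assumes this only for the benchmark, but its proof uses it for both.
2. The exponent $1+1/\alpha$ in the dual learning rate should be $1+\alpha$. We also cover the printed rate whenever it is at least the corrected one.
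3. One worst-case constant needs a factor equal to the number of agents.

We then remove the range condition (Theorem 2). For every sufficiently wide input range, the guarantee holds at all large horizons under the five assumptions of [1] alone.

### 1.2 Outline of Paper

Section 2 reviews earlier analyses, and Section 3 fixes the notation. Section 4 presents the policy, its guarantees, and the counterexamples. Section 5 gives two extensions, and Section 6 concludes. The proofs are in the appendices.

## 2 Literature Review

### 2.1 Fairness in Dynamic Resource Allocation

The model, the policy, and the form of the bound all come from Si Salem et al. [1], as does the idea of freezing the dual variables on blocks of timeslots. Aslan et al. [2] extend their approach to optimistic policies for virtualized radio access networks (see also [3]). They keep the conjugate formulation and build the dual set from bounds on the per-slot utilities, so the range condition is automatic when those bounds are positive. Sinha et al. [4] allow an unrestricted adversary and obtain an approximate regret guarantee for $\alpha<1$.

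These works analyze other policies, and we know of no proof of the OHF guarantee besides the original. Table 1 compares it with ours.

**Table 1.** Ingredients of the two proofs.

| Task | Si Salem et al. [1] | This work |
|---|---|---|
| Linearize the objective | Explicit conjugate, biconjugate through the minimax theorem, and strong convexity of a saddle function (their Lemmas 1, 2, 4) | One scalar inequality |
| Return to the benchmark | Averaged dual iterate, Jensen's inequality, and the biconjugate again | Not needed |
| Control the updates | Gradient descent regret in two regimes (their Lemma 3) and a cited summation lemma | Two expanded squares |
| Control the adversary | One estimate for each severity measure | One estimate for both |

### 2.2 Online Learning

Agrawal and Devanur [5] use conjugates to linearize a concave function of time averages under stochastic inputs. Jenatton et al. [6] apply this technique to non-stationary inputs revealed before each decision, and they also exploit the slow movement of the dual variables. Neely [7] analyzes weights computed from running averages in stochastic scheduling. Our targets play the role of the auxiliary variables of network utility maximization [8].

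The elementary tools we use are classical. The tangent inequality with a quadratic slack is a one-dimensional form of a standard inequality for smooth convex functions [9, Theorem 2.1.5], and it takes the place of strong convexity of the conjugate. The telescoping of squared distances follows Zinkevich [10], with the $1/t$ rates of Hazan et al. [11] and the self-confident rates of Auer et al. [12]. Our contribution is to combine these tools directly on the fairness regret. We reprove the forms we need.

## 3 Online Fairness: Definitions and Background

### 3.1 Static Fairness

Let $\mathcal I$ be a set of $I$ agents and let $\alpha\ge0$. The $\alpha$-fairness function is
$$
F(\mathbf u)\triangleq\sum_{i\in\mathcal I}f(u_i),\qquad
f(u)\triangleq\begin{cases}\dfrac{u^{1-\alpha}-1}{1-\alpha},&\alpha\ne1,\\[2mm] \log u,&\alpha=1.\end{cases}\tag{1}
$$
For $u>0$ we have $f'(u)=u^{-\alpha}$ and $f''(u)=-\alpha u^{-1-\alpha}$. Norms without a subscript are Euclidean, and $\Pi$ denotes Euclidean projection.

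### 3.2 Online Policies and Performance Metric

In timeslot $t\in\mathcal T\triangleq\{1,\dots,T\}$, a policy picks an allocation $\mathbf x_t\in\mathcal X$. It then observes a function $\mathbf u_t:\mathcal X\to\mathbb R^{\mathcal I}$ with concave components. The benchmark $\mathbf x_\star$ maximizes $F\big(\frac1T\sum_t\mathbf u_t(\mathbf x)\big)$ over $\mathcal X$. We write
$$
\mathbf y_t\triangleq\mathbf u_t(\mathbf x_t),\qquad
\bar{\mathbf y}\triangleq\frac1T\sum_{t\in\mathcal T}\mathbf y_t,\qquad
\mathbf z\triangleq\frac1T\sum_{t\in\mathcal T}\mathbf u_t(\mathbf x_\star).
$$
The *fairness regret* is
$$
\mathfrak R_T\triangleq\sup\big\{F(\mathbf z)-F(\bar{\mathbf y})\big\}.\tag{2}
$$
All suprema are over the utility sequences of length $T$ available to the adversary.

## 4 Online Horizon-Fair (OHF) Policy

### 4.1 Adversarial Model

Let $\boldsymbol\delta_t\triangleq\mathbf z-\mathbf u_t(\mathbf x_\star)$. The budgeted severity and the partitioned severity are
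$$
\mathbb V_{\mathcal T}\triangleq\sup\sum_{t\in\mathcal T}\|\boldsymbol\delta_t\|_1,\tag{3}
$$
$$
\mathbb W_{\mathcal T}\triangleq\sup\ \min_{\mathcal T_1,\dots,\mathcal T_K}\ \sum_{k=1}^K\bigg(\Big\|\sum_{t\in\mathcal T_k}\boldsymbol\delta_t\Big\|_1+\frac{|\mathcal T_k|^2}{\min\mathcal T_k}\bigg).\tag{4}
$$
The minimum is over partitions of $\mathcal T$ into intervals. The denominator $\min\mathcal T_k$ is one plus the total length of the earlier intervals, as in [1, Appendix C].

We work under the assumptions of [1].

- **(A1)** The set $\mathcal X$ is convex with diameter $0<D<\infty$. We take it closed so that projections exist.
- **(A2)** All utilities take values in $[u_{\min},u_{\max}]\subset\mathbb R$.
- **(A3)** The supergradients of each $u_{t,i}$ have norm at most $L_{\mathcal X}$.
- **(A4)** The benchmark satisfies $\mathbf z\in[u_{\star,\min},u_{\star,\max}]^{\mathcal I}$, where $u_{\star,\min}>0$.
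- **(A5)** The adversary satisfies $\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}=o(T)$.

### 4.2 OHF Policy

The policy receives a range $[a,b]\subset\mathbb R_{>0}$ and a constant $\beta$. It keeps one weight per agent, and it raises that weight when the agent receives less than its target.

> **Algorithm 1: OHF [1].**
> Let $\Omega=[b^{-\alpha},a^{-\alpha}]^{\mathcal I}$, and pick any $\mathbf x_1\in\mathcal X$ and $\mathbf w_1\in\Omega$. For $t=1,2,\dots$:
>
> 1. Play $\mathbf x_t$ and observe $\mathbf u_t$.
> 2. Take $\mathbf g_t\in\sum_i w_{t,i}\,\partial u_{t,i}(\mathbf x_t)$ and set $A_t=\big(\sum_{s\le t}\|\mathbf g_s\|^2\big)^{1/2}$.
> 3. Compute the targets $v_{t,i}=w_{t,i}^{-1/\alpha}$ and set $\mathbf h_t=\mathbf v_t-\mathbf y_t$.
> 4. Update $\mathbf x_{t+1}=\Pi_{\mathcal X}\big(\mathbf x_t+\frac{D}{A_t}\mathbf g_t\big)$ and $\mathbf w_{t+1}=\Pi_\Omega\big(\mathbf w_t+\frac\beta t\mathbf h_t\big)$.

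If $A_t=0$, the allocation does not move. If $\alpha=0$, all weights equal one, and we replace step 3 by $\mathbf h_t=\mathbf 0$.

In the notation of [1], $\mathbf w_t=-\boldsymbol\theta_t$, $\mathbf h_t=\mathbf g_{\Theta,t}$, and $\mathbf g_t$ is the supergradient $\mathbf g_{\mathcal X,t}$. The range used there is the interval in (A4). Since (A4) remains true when its interval is enlarged, any wider range is an equally valid input.

We require
$$
\beta\ge\alpha\,a^{-1-\alpha}=\max_{[a,b]}|f''|,\tag{5}
$$
and we define the constants
$$
U\triangleq u_{\max}-u_{\min},\qquad G\triangleq\max\{b-u_{\min},\,u_{\max}-a\},\qquad C\triangleq\max\{a^{-\alpha},\,\beta IGU/2\}.
$$
The *range condition* at horizon $T$ is

- **(R)** $\bar{\mathbf y}\in[a,b]^{\mathcal I}$ for every available utility sequence.

**Theorem 1.** *Assume (A1)–(A5) and Eq. (5). At every horizon where (R) holds, Algorithm 1 satisfies*
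$$
\mathfrak R_T\le\sup\Bigg\{\frac{1.5D}{T}\sqrt{\sum_{t\in\mathcal T}\|\mathbf g_t\|^2}+\sum_{t\in\mathcal T}\frac{\beta\|\mathbf h_t\|^2}{2Tt}\Bigg\}+\frac{C\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}}{T}\tag{6}
$$
$$
\le B_T\triangleq\frac{1.5\,D\,I L_{\mathcal X}}{a^\alpha\sqrt T}+\frac{\beta IG^2(1+\log T)}{2T}+\frac{C\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}}{T}\tag{7}
$$
$$
=\mathcal O\left(\frac1{\sqrt T}+\frac{\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}}{T}\right)=o(1).\tag{8}
$$
*For $\alpha=0$, condition (R) is not needed.*

Appendix B contains the proof. It splits a per-slot upper bound on the fairness gap into three terms. Two of them telescope, and the third is small because the weights move slowly.

Equations (6)–(8) correspond to the three lines of [1, Theorem 2]. That theorem uses $\beta=\alpha a^{-1-1/\alpha}$ (its pseudocode writes $u_{\min}$ for $a$). For $\alpha>0$, this value satisfies Eq. (5) exactly when $(\alpha-1)(a-1)\ge0$, which includes proportional fairness. In that case Eq. (6) is the published bound, with its hidden constant made explicit.

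Condition (R) is also used in [1, Appendix C], where Lemma 2 of that paper, stated only on $[a,b]^{\mathcal I}$, is applied at $\bar{\mathbf y}$. It holds at every horizon if $0<a\le u_{\min}$ and $b\ge u_{\max}$. This choice is unavailable when utilities can be zero or negative, as in caching and bargaining. The next result covers those cases.

**Theorem 2.** *Assume (A1)–(A5), $\alpha>0$, and $b\ge u_{\max}$. There is $a_0>0$, depending only on $\alpha$, $I$, $b$, and $u_{\star,\min}$, with the following property. For every $a\in(0,a_0]$ and every $\beta$ satisfying Eq. (5), condition (R) holds whenever $B_T<1$. In particular, Eqs. (6)–(8) hold for all sufficiently large $T$.*

The proof, in Appendix C, reuses the inequality behind Theorem 1. Some restriction on $T$ is unavoidable, since for $\alpha\ge1$ a zero utility in the first timeslot makes the regret at $T=1$ infinite.

### 4.3 Adversarial Examples

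The following examples justify the three corrections. In each of them the utility does not change over the horizon, so $\mathbb V_{\mathcal T}=0$.

**Example 1** (Assumption (A4) does not replace (R)). Take $\alpha=1$, $\mathcal X=[0,1/2]$, and $\mathbf u_t(x)=(1-x,\,2+2x)$. The objective is $\log(2-2x^2)$, so $x_\star=0$ and $\mathbf z=(1,2)$. Thus (A1)–(A5) hold with $[u_{\star,\min},u_{\star,\max}]=[1,2]$.

Run OHF with this range from $x_1=1/2$. All weights lie in $[1/2,1]$, so $g_t=2w_{t,2}-w_{t,1}\ge0$ for any dual learning rate. The allocation never moves, and $\mathfrak R_T=\log(4/3)$ for every $T$.

**Example 2** (The printed learning rate can be too small). Take $\alpha=2$ and $[a,b]=[u_{\min},u_{\max}]=[1/16,1/8]$. The printed constant is $\beta=128$, whereas Eq. (5) requires $\beta\ge8192$. For horizon $T$, let
$$
\mathcal X=[0,1],\qquad \mathbf u_t(x)=\Big(\frac3{32}+dx,\ \frac3{32}-dx\Big),\qquad d=\frac{T^{-1/8}}{32}.
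$$
Both (A1)–(A5) and (R) hold. Appendix D shows that, with $\beta=128$, $x_1=1$, and $\mathbf w_1=(256,64)$, the regret is at least a constant times $T^{-1/4}$. Hence the rate in Eq. (8) fails.

**Example 3** (The factor $I$). The first term of Eq. (7) appears in [1] without the factor $I$. Take $\alpha=0$, $T=1$, $\mathcal X=[0,1]$, $x_1=0$, and $u_{1,i}(x)=1+x$ for all $i$. Then $D=L_{\mathcal X}=1$, but the regret equals $I$.

## 5 Extensions

### 5.1 Weighted Fairness

Consider the objective $\sum_ip_if(u_i)$ with $p_i\in(0,1]$. Let $w_{t,i}$ range over $[p_ib^{-\alpha},p_ia^{-\alpha}]$, and set $v_{t,i}=(w_{t,i}/p_i)^{-1/\alpha}$. Lemma 1 below uses only $-\beta\le f''\le0$ on $[a,b]$ and concavity, so it applies to each $p_if$. Theorem 1 follows with the same proof and the same constants.

### 5.2 Running-Average Targets

If one may change the policy, the dual learning rate can be removed by using running averages as targets, in the spirit of [7]. Let $\tilde F$ be obtained from $F$ by continuing $f$ along its tangents outside $[a,b]$. Then $\tilde F$ is concave, its partial derivatives are $\beta$-Lipschitz, and $\tilde F\ge F$ with equality on $[a,b]^{\mathcal I}$.

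Pick $\mathbf v_1\in[a,b]^{\mathcal I}$, and set $\mathbf v_{t+1}=\frac1t\sum_{s\le t}\mathbf y_s=\mathbf v_t-\mathbf h_t/t$ and $\mathbf w_t=\nabla\tilde F(\mathbf v_t)$. Smoothness and then concavity give
$$
\begin{aligned}
t\tilde F(\mathbf v_{t+1})-(t-1)\tilde F(\mathbf v_t)
&\ge\tilde F(\mathbf v_t)-\mathbf w_t\cdot\mathbf h_t-\frac{\beta}{2t}\|\mathbf h_t\|^2\\
&\ge F(\mathbf z)-\mathbf w_t\cdot(\mathbf z-\mathbf y_t)-\frac{\beta}{2t}\|\mathbf h_t\|^2.
\end{aligned}
$$
The left side sums to $T\tilde F(\bar{\mathbf y})$, which equals $TF(\bar{\mathbf y})$ under (R). The sum of the terms $\mathbf w_t\cdot(\mathbf z-\mathbf y_t)$ is bounded by Eqs. (11) and (13) below, with $G$ replaced by $\max\{G,U\}$. Hence this variant satisfies Theorem 1 with the same replacement.

## 6 Conclusion and Future Work

We derived the OHF guarantee from two tangents per timeslot, without a saddle-point formulation. The proof identifies a sufficient dual learning rate, the largest curvature of the fairness function on the input range divided by $t$. It also shows whose average utilities that range must contain. The threshold $a_0$ in Theorem 2 is conservative and leads to large constants. A natural next step is a policy that widens its range online, only when the observed utilities require it.

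## References

[1] T. Si Salem, G. Iosifidis, and G. Neglia. Enabling long-term fairness in dynamic resource allocation. *Proc. ACM Meas. Anal. Comput. Syst.* 6(3), Article 46, 2022. arXiv:2208.05898.

[2] F. Aslan, G. Iosifidis, J. A. Ayala-Romero, A. Garcia-Saavedra, and X. Costa-Perez. Fair resource allocation in virtualized O-RAN platforms. *Proc. ACM Meas. Anal. Comput. Syst.* 8(1), Article 17, 2024.

[3] G. Iosifidis, N. Mhaisen, and D. J. Leith. Optimistic learning for communication networks. arXiv:2504.03499, 2025.

[4] A. Sinha, A. Joshi, R. Bhattacharjee, C. Musco, and M. Hajiesmaili. No-regret algorithms for fair resource allocation. *NeurIPS*, 2023.

[5] S. Agrawal and N. R. Devanur. Fast algorithms for online stochastic convex programming. *SODA*, 2015.

[6] R. Jenatton, J. Huang, D. Csiba, and C. Archambeau. Online optimization and regret guarantees for non-additive long-term constraints. arXiv:1602.05394, 2016.

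[7] M. J. Neely. Optimal convergence and adaptation for utility optimal opportunistic scheduling. arXiv:1710.01342, 2017.

[8] M. J. Neely. *Stochastic Network Optimization with Application to Communication and Queueing Systems*. Morgan & Claypool, 2010.

[9] Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

[10] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.

[11] E. Hazan, A. Agarwal, and S. Kale. Logarithmic regret algorithms for online convex optimization. *Machine Learning* 69, 2007.

[12] P. Auer, N. Cesa-Bianchi, and C. Gentile. Adaptive and self-confident on-line learning algorithms. *J. Comput. Syst. Sci.* 64(1), 2002.

## A Technical Lemma

**Lemma 1** (Two tangents). *Let $\alpha>0$ and assume Eq. (5). For $z>0$ and $v,c\in[a,b]$,*
$$
f(z)-f(c)\le\varphi(z,v,c)\triangleq f'(v)(z-v)+f'(c)(v-c)-\frac{\big(f'(c)-f'(v)\big)^2}{2\beta}.\tag{9}
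$$

*Proof.* Concavity gives $f(z)-f(v)\le f'(v)(z-v)$. It remains to show that
$$
\psi(v)\triangleq f(c)+f'(c)(v-c)-f(v)-\frac{\big(f'(c)-f'(v)\big)^2}{2\beta}\ge0.
$$
We have $\psi'(v)=\big(f'(c)-f'(v)\big)\big(1+f''(v)/\beta\big)$. The first factor has the sign of $v-c$, and the second is nonnegative on $[a,b]$. Hence $\psi(v)\ge\psi(c)=0$. ∎

## B Proof of Theorem 1

*Proof.* Let $\alpha>0$. Fix a utility sequence and a point $\mathbf c\in[a,b]^{\mathcal I}$, and set $\mathbf w=\nabla F(\mathbf c)\in\Omega$. We will take $\mathbf c=\bar{\mathbf y}$ at the end.

By construction, $\mathbf v_t\in[a,b]^{\mathcal I}$ and $\mathbf w_t=\nabla F(\mathbf v_t)$. Substituting $\mathbf z=\mathbf u_t(\mathbf x_\star)+\boldsymbol\delta_t$ and $\mathbf v_t=\mathbf y_t+\mathbf h_t$ in the definition of $\varphi$ gives the identity
$$
\begin{aligned}
\sum_i\varphi(z_i,v_{t,i},c_i)+\mathbf w\cdot(\mathbf c-\mathbf y_t)
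={}&\mathbf w_t\cdot\big(\mathbf u_t(\mathbf x_\star)-\mathbf y_t\big)\\
&+\Big[(\mathbf w-\mathbf w_t)\cdot\mathbf h_t-\frac{\|\mathbf w-\mathbf w_t\|^2}{2\beta}\Big]+\mathbf w_t\cdot\boldsymbol\delta_t.
\end{aligned}\tag{10}
$$
We bound the three terms on the right. With $A_0=0$, define
$$
P_t\triangleq\frac{A_t}{2D}\|\mathbf x_{t+1}-\mathbf x_\star\|^2,\qquad Q_t\triangleq\frac{t}{2\beta}\|\mathbf w_{t+1}-\mathbf w\|^2.
$$
These quantities are nonnegative, and $P_0=Q_0=0$.

**First term.** Projections are nonexpansive, so $\|\mathbf x_{t+1}-\mathbf x_\star\|^2\le\|\mathbf x_t-\mathbf x_\star+D\mathbf g_t/A_t\|^2$. Using concavity of the utilities and then expanding this square,
$$
\begin{aligned}
\mathbf w_t\cdot\big(\mathbf u_t(\mathbf x_\star)-\mathbf y_t\big)\le\mathbf g_t\cdot(\mathbf x_\star-\mathbf x_t)
&\le\frac{A_t}{2D}\|\mathbf x_t-\mathbf x_\star\|^2-P_t+\frac{D\|\mathbf g_t\|^2}{2A_t}\\
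&\le P_{t-1}-P_t+1.5D(A_t-A_{t-1}).
\end{aligned}\tag{11}
$$
The last step uses $\|\mathbf x_t-\mathbf x_\star\|\le D$ and $\|\mathbf g_t\|^2=A_t^2-A_{t-1}^2\le2A_t(A_t-A_{t-1})$. If $A_t=0$, then $\mathbf g_t=\mathbf 0$ and the final bound, which is zero, still holds.

**Second term.** Expanding $\|\mathbf w_{t+1}-\mathbf w\|^2\le\|\mathbf w_t-\mathbf w+\beta\mathbf h_t/t\|^2$ and multiplying by $t/(2\beta)$ gives
$$
(\mathbf w-\mathbf w_t)\cdot\mathbf h_t-\frac{\|\mathbf w-\mathbf w_t\|^2}{2\beta}\le Q_{t-1}-Q_t+\frac{\beta\|\mathbf h_t\|^2}{2t}.\tag{12}
$$

**Third term.** Partition $\mathcal T$ into intervals $\mathcal T_k$, with first timeslots $s_k$ and lengths $n_k$. Each weight moves by at most $\beta G/t$ in timeslot $t$. Hence $\|\mathbf w_t-\mathbf w_{s_k}\|_\infty\le\beta G(t-s_k)/s_k$ for $t\in\mathcal T_k$. Since $\|\mathbf w_{s_k}\|_\infty\le a^{-\alpha}$ and $\|\boldsymbol\delta_t\|_1\le IU$,
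$$
\sum_{t\in\mathcal T}\mathbf w_t\cdot\boldsymbol\delta_t\le\sum_k\bigg(a^{-\alpha}\Big\|\sum_{t\in\mathcal T_k}\boldsymbol\delta_t\Big\|_1+\beta IGU\,\frac{n_k(n_k-1)}{2s_k}\bigg).\tag{13}
$$
The right side is at most $C\,\mathbb V_{\mathcal T}$ for the partition into singletons. It is at most $C\,\mathbb W_{\mathcal T}$ for the minimizing partition in Eq. (4).

**Summation.** Average Eq. (10) over $t$. The terms $P_t$, $Q_t$, and $A_t$ telescope, leaving
$$
\begin{aligned}
&\frac1T\sum_{t,i}\varphi(z_i,v_{t,i},c_i)+\mathbf w\cdot(\mathbf c-\bar{\mathbf y})\\
&\qquad\le\frac{1.5DA_T}{T}+\sum_t\frac{\beta\|\mathbf h_t\|^2}{2Tt}+\frac{C\min\{\mathbb V_{\mathcal T},\mathbb W_{\mathcal T}\}}{T}\le B_T.
\end{aligned}\tag{14}
$$
The last step uses $\|\mathbf g_t\|\le IL_{\mathcal X}a^{-\alpha}$, $\|\mathbf h_t\|^2\le IG^2$, and $\sum_t1/t\le1+\log T$.

Under (R) we may take $\mathbf c=\bar{\mathbf y}$. By Lemma 1, the left side of Eq. (14) is then at least $F(\mathbf z)-F(\bar{\mathbf y})$. Taking suprema gives Eqs. (6) and (7), and (A5) gives Eq. (8).

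For $\alpha=0$, the gap $F(\mathbf z)-F(\bar{\mathbf y})$ is the average of the left side of Eq. (11), so that inequality alone suffices. ∎

## C Proof of Theorem 2

*Proof.* Write $m=u_{\star,\min}$, so that $m\le b$, and let $M=1+(I-1)\big(f(b)-f(m)\big)$. Choose $\rho\in(0,m/2]$ and then $a_0\in(0,\rho/2]$ small enough that
$$
\rho^{-\alpha}m/2\ge M,\qquad a_0^{-\alpha}\rho/4\ge M+bm^{-\alpha}.
$$
Let $a\le a_0$, $z\ge m$, and $v\in[a,b]$. Since $0\le f'(a)-f'(v)\le\min\{a^{-\alpha},\,\beta(v-a)\}$, the definition of $\varphi$ gives
$$
\varphi(z,v,a)\ge v^{-\alpha}(m-v)+\tfrac12a^{-\alpha}(v-a).
$$
If $v\le\rho$, the first term is at least $M$ and the second is nonnegative. If $v>\rho$, the first is at least $-bm^{-\alpha}$ and the second is at least $M+bm^{-\alpha}$. In both cases $\varphi(z,v,a)\ge M$.

Suppose that (R) fails for some sequence. Since $b\ge u_{\max}$, some agent $j$ has $\bar y_j<a$. Equation (14) was proved without (R), and we apply it with $c_i=\max\{\bar y_i,a\}$. Then $\mathbf w\cdot(\mathbf c-\bar{\mathbf y})\ge0$ and $c_j=a$. In every timeslot, agent $j$ contributes at least $M$ to the sum. By Lemma 1, every other agent contributes at least $f(m)-f(b)$. The left side of Eq. (14) is therefore at least $1$, so $B_T\ge1$.

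Thus (R) holds whenever $B_T<1$. By (A5), this is the case for all sufficiently large $T$. ∎

## D Details of Example 2

The weights lie in $[64,256]$, where the map $w\mapsto w^{-1/2}$ is decreasing and $\frac1{1024}$-Lipschitz. With $\beta=128$, each update moves $w_{t,i}$ toward $y_{t,i}^{-2}\in[64,256]$ by at most one eighth of the distance. The dual projection is therefore never active.

Let $\Delta_t=w_{t,1}-w_{t,2}$, so that $\Delta_1=192$. We show by induction that $x_t=1$ and $\Delta_t>0$ for all $t\le T$. Suppose this holds up to timeslot $t$. Then $g_t=d\Delta_t>0$, so $x_{t+1}=1$. Moreover, for every $s\le t$,
$$
\Delta_{s+1}+2048d=\Delta_s+2048d+\frac{128}{s}\,(v_{s,1}-v_{s,2}-2d)\ge\Big(1-\frac1{8s}\Big)(\Delta_s+2048d).
$$
For $s\ge2$, Bernoulli's inequality gives $1-\frac1{8s}\ge(1-\frac1s)^{1/8}$. Multiplying over $s\le t$ yields
$$
\Delta_{t+1}\ge192\cdot\tfrac78\,t^{-1/8}-2048d\ge(168-64)\,T^{-1/8}>0,
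$$
which completes the induction.

By symmetry and concavity, $x_\star=0$. With $\mu=3/32$ and $f(u)=1-1/u$, the regret is
$$
\frac1{\mu+d}+\frac1{\mu-d}-\frac2\mu=\frac{2d^2}{\mu(\mu^2-d^2)}\ge\frac{2d^2}{\mu^3}=\frac{64}{27}\,T^{-1/4}.\qquad∎
$$
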